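\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Y}{\mathcal Y_{\rm in}}
\newcommand{\g}{\gamma}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ind}{\mathbf 1}
\newcommand{\half}{\tfrac{\theta}{2}}

\title[A pointwise proof of the Prodi--Serrin criterion]{A pointwise proof of the Prodi--Serrin criterion for the homogeneous Boltzmann equation with very soft potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alonso, Gervais and Lods proved that a Prodi--Serrin condition implies the propagation and appearance of $L^p$-norms for the homogeneous non-cutoff Boltzmann equation with very soft potentials. We give a short proof which compares reaction and dissipation one velocity at a time. It uses no Sobolev space, no Fourier transform and no Hardy--Littlewood--Sobolev inequality. The constants do not depend on $p$, so $p=\infty$ is included. We also give a self-contained proof of their stability theorem, under weaker assumptions on the initial data.
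\end{abstract}

\maketitle

\section{Introduction}

\subsection{The spatially homogeneous Boltzmann equation}
Let $d\ge2$. We study nonnegative solutions $f(t,v)$, $v\in\R^d$, of
\begin{equation}\label{eq:B}
\partial_tf=\Q(f,f),\qquad f(0)=f_{\rm in},
\end{equation}
where
\begin{gather*}
\Q(g,f)(v)=\int_{\R^d}\int_{\Sp^{d-1}}\big(g(v_*')f(v')-g(v_*)f(v)\big)\,|u|^\g\, b(\cos\theta)\dd\sigma\dd v_*,\\
u=v-v_*,\quad \hat u=\frac{u}{|u|},\quad\cos\theta=\hat u\cdot\sigma,\quad
v'=\frac{v+v_*+|u|\sigma}2,\quad v_*'=\frac{v+v_*-|u|\sigma}2 .
\end{gather*}
The function $b\ge0$ is integrable on the sphere away from $\theta=0$, and for some $b_0>0$,
\begin{equation}\label{eq:kernel}
\sin^{d-2}\theta\; b(\cos\theta)\sim b_0\,\theta^{-1-2s}\quad(\theta\to0),\qquad 0<s<1,\qquad -d<\g<-2s .
\end{equation}
For these very soft potentials, mass, energy and entropy are too weak to control the reaction term in $\Q$ by the diffusion term. Alonso, Gervais and Lods \cite{AGL} identified a scale-critical integrability condition which gives this control. The purpose of this paper is to simplify their proofs.

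\subsection{Notations}
We write $\la v\ra=(1+|v|^2)^{1/2}$ and $\la\cdot,\cdot\ra$ for the $L^2$ inner product, and we set
\begin{gather*}
\bm m_k(f)=\int f\la v\ra^k\dd v,\qquad \bm c_\alpha[g](v)=\int|v-v_*|^\alpha g(v_*)\dd v_*,\\
\|f\|_{L^2_k}=\|\la\cdot\ra^{k/2}f\|_{L^2},\qquad \|f\|_{H^s_k}=\|\la\cdot\ra^{k/2}f\|_{H^s}.
\end{gather*}
Given $\varrho,E,H>0$, the class $\Y$ consists of the $g\ge0$ with $\bm m_0(g)\ge\varrho$, $\bm m_2(g)\le E$ and $\int g\log g\le H$.

As in \cite{AGL}, the results are a priori estimates. A \emph{classical solution} is smooth and decaying enough for $t>0$ to justify the computations, and it attains its initial datum in the norm being estimated. It conserves mass and energy and its entropy does not increase, so it stays in $\Y$ if it starts there.

We fix exponents $r,q$ with
\begin{equation}\label{eq:rq}
1<r<\infty,\qquad \frac{2s}r+\frac dq=2s+d+\g,
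\end{equation}
and we put $\nu=s(1-\frac1r)\in(0,s)$. Then
\begin{equation}\label{eq:nu}
\frac dq=d+\g+2\nu,\qquad r=\frac s{s-\nu},\qquad 1<q<\infty .
\end{equation}
The Prodi--Serrin quantities are
\[
N_f=\|\la\cdot\ra^{|\g|}f\|_{L^q},\qquad \mathcal N_f=\int_0^T\big(1+N_{f(t)}^r\big)\dd t .
\]
Positive constants $c,C$ depend only on $d,\g,s,b,q,\varrho,E,H$, and in Sections \ref{sec:weights} and \ref{sec:stab} also on the exponents of the weights. They never depend on $p$ or $T$.

\subsection{Main results and related literature}
The first result is \cite[Theorem 1.1]{AGL}, extended to $p=\infty$.

\begin{theo}\label{theo:main}
Assume \eqref{eq:kernel} and \eqref{eq:rq}. Let $f$ be a classical solution of \eqref{eq:B} on $[0,T]$ with $f_{\rm in}\in\Y$ and $\mathcal N_f<\infty$. Let $1<p\le\infty$ and $0<t\le T$.
\begin{enumerate}
\item[(a)] \textnormal{\textbf{(Propagation)}} If $f_{\rm in}\in L^p$, then
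\[
\|f(t)\|_{L^p}\le \exp\Big\{C\Big(1-\frac1p\Big)\mathcal N_f\Big\}\,\|f_{\rm in}\|_{L^p}.
\]
\item[(b)] \textnormal{\textbf{(Appearance)}} With $\eta_p=\frac{|\g|d}{2s}\big(1-\frac1p\big)$,
\[
\|f(t)\|_{L^p}\le C e^{C\mathcal N_f}\;t^{-\frac d{2s}(1-\frac1p)}\sup_{\tau\in[0,T]}\bm m_{\eta_p}(f(\tau)).
\]
\end{enumerate}
\end{theo}

Lemma \ref{lem:A} below gives $N_f\ge c$, so $\mathcal N_f\le C\int_0^TN_f^r\dd t$ and the constants depend on $T$ only through this integral. In \cite{AGL} it is also assumed that $\g>-4$ and, in (b), that $\bm m_{\eta_p}(f_{\rm in})<\infty$. This makes the supremum finite \cite{CCL}, but is not needed for the inequality.

The second result contains \cite[Theorem 1.2]{AGL}.

\begin{theo}\label{theo:stab}
Assume \eqref{eq:kernel} and \eqref{eq:rq} with $d=3$ and $\g+2s>-\frac32$, and let $k>3+4s$. Let $g,h$ be classical solutions of \eqref{eq:B} on $[0,T]$ with $\mathcal N_g,\mathcal N_h<\infty$, $g_{\rm in}\in\Y\cap L^2_k$ and $h_{\rm in}\in\Y\cap L^2_{k+2|\g|}$. Then
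\[
\|g(t)-h(t)\|_{L^2_k}^2\le \bm C_T\,\|g_{\rm in}-h_{\rm in}\|_{L^2_k}^2,\qquad 0\le t\le T,
\]
where $\bm C_T$ depends on the solutions only through $\mathcal N_g$, $\mathcal N_h$, $\|g_{\rm in}\|_{L^2_k}$ and $\|h_{\rm in}\|_{L^2_{k+2|\g|}}$. In particular, $g=h$ if $g_{\rm in}=h_{\rm in}$.
\end{theo}

The version in \cite{AGL} requires $k>11+4s$, both data in $L^2_{k+2|\g|}$, and a moment of order greater than $k+|\g|$. The constant produced by the proof there also depends on the weighted $L^2$-norms of the data, although the statement does not list them.

The proof of Theorem \ref{theo:main} in \cite{AGL} follows \cite{Al,ABDL}. It rests on the weighted $H^s$ coercivity estimate of \cite{AMUXY}, which is built on the Fourier analysis of \cite{ADVW}. It then derives a fractional $\varepsilon$-Poincar\'e inequality from the Hardy--Littlewood--Sobolev inequality, Sobolev embedding and interpolation. Spragge and Sun \cite{SS} use the same tools for short-time $L^p$ bounds, and add a De Giorgi iteration to reach $L^\infty$. The stability proof in \cite{AGL} also needs moment propagation, a weighted $\varepsilon$-Poincar\'e inequality, commutator estimates extending \cite{AMSY}, and sharp upper bounds for $\Q$ such as those of \cite{He}.

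Other uniqueness results are \cite{FG}, by a Wasserstein method, and \cite{DGJ}, in critical Sobolev spaces for inverse power laws. Golding, Henderson and Silvestre \cite{GHS} propagate pointwise decay by a barrier argument, assuming that a weighted $L^\infty$-norm is integrable in time. Global smooth solutions are obtained in \cite{ISV} from the monotonicity of the Fisher information.

\subsection{Link with the maximum principle and strategy of proof}
Our starting point is Silvestre's proof of $L^\infty$ bounds \cite{Sil}. It uses two facts about a point $v$ where $f$ is maximal. The diffusion has a sign there, and Chebyshev's inequality shows that it is strong. Also $f(v_*)\le f(v)$ for all $v_*$, which bounds the reaction coefficient $\bm c_\g[f](v)$.

In the $L^p$ balance, \emph{both facts are available at every point}. Convexity supplies the sign. The symmetry between $v$ and $v_*$ lets us discard all $v_*$ with $f(v_*)>f(v)$, at the price of a factor $2$. Up to a common weight, the reaction at $v$ is then at most $CN_fX^{2\nu}$ and the dissipation is at least $cX^{2s}$, for the same number $X=X(v)$. The theorem reduces to
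\[
\sup_{X>0}\big(CN_fX^{2\nu}-cX^{2s}\big)\le C'N_f^r .
\]

Chaker and Silvestre \cite{CS} already applied the Chebyshev argument at every point, to bound the entropy dissipation. Lemma \ref{lem:rate} is a variant of their estimate. They use the Carleman kernel and its cones of nondegeneracy, which we replace by a dilation. To our knowledge, the symmetrisation in Lemma \ref{lem:react} has not been used for this problem before.

For Theorem \ref{theo:stab} we sort collisions by the length $|v'-v|$ of the jump. Long jumps occur at a bounded rate, because $\g+2s<0$. Across short jumps, polynomial weights are essentially constant. No commutator estimate or higher moment is then needed.

\subsection{Organization of the paper}
Section \ref{sec:Lp} is the complete proof of Theorem \ref{theo:main}. The remaining sections concern only Theorem \ref{theo:stab}: Section \ref{sec:weights} contains a weighted energy estimate and Section \ref{sec:stab} concludes.

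\section{Appearance and propagation of $L^p$-norms}\label{sec:Lp}

\subsection{General properties of the collision operator}
Changing $\sigma$ to $-\sigma$ exchanges $v'$ and $v_*'$. We may therefore fold $b$ onto $\theta\le\frac\pi2$ without changing $\Q(f,f)$. Write $\sigma=\cos\theta\,\hat u+\sin\theta\,\omega$ and $b\dd\sigma=\beta(\theta)\dd\theta\dd\omega$, where $\mathrm d\omega$ is the uniform probability on the unit vectors $\omega\perp u$. By \eqref{eq:kernel}, there is $\theta_0\in(0,\frac\pi2]$ such that
\begin{equation}\label{eq:beta}
\beta(\theta)\ge c\,\theta^{-1-2s}\quad(\theta\le\theta_0),\qquad
\int_0^{\pi/2}\min(1,y^2\theta^2)\beta(\theta)\dd\theta\le Cy^{2s}\quad(y>0).
\end{equation}
Besides $v'$, we use the point
\[
\tilde v=v+\tan\half\,|u|\,\omega,\qquad\text{for which}\qquad |\tilde v-v_*|=|u|/\cos\half .
\]
We abbreviate $f(v_*),f(v'),f(\tilde v)$ to $f_*,f',\tilde f$.

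\begin{lem}[Changes of variables]\label{lem:cv}
Fix $\theta\in(0,\frac\pi2]$ and let $\Phi,\phi\ge0$.
\begin{enumerate}
\item[(i)] For fixed $v_*$, $\ \iint\Phi(v,v')\dd\omega\dd v=\cos^{-d}\half\iint\Phi(\tilde v,v)\dd\omega\dd v$.
\item[(ii)] For fixed $v$, $\ \tan^d\half\iint\phi(\tilde v)\dd\omega\dd v_*=\sin^d\half\iint\phi(v')\dd\omega\dd v_*=\int\phi$.
\end{enumerate}
\end{lem}

\begin{proof}
In polar coordinates, $\mathrm d\omega\dd u$ is the product of $|\Sp^{d-1}||u|^{d-1}\dd|u|$ and the unique $O(d)$-invariant probability on orthonormal pairs $(\hat u,\omega)$. The pair
\[
e_1=\cos\half\,\hat u+\sin\half\,\omega,\qquad e_2=\sin\half\,\hat u-\cos\half\,\omega
\]
is orthonormal with an invariant law, so it has the same law as $(\hat u,\omega)$. Moreover
\[
v'-v_*=\cos\half\,|u|\,e_1,\qquad v-v'=\sin\half\,|u|\,e_2=\tan\half\,|v'-v_*|\,e_2 .
\]
Taking $(v'-v_*,e_2)$ as the new $(u,\omega)$ dilates the radius by $\cos\half$ and turns $(v,v')$ into $(\tilde v,v)$. This is (i). For (ii), note that $\tilde v-v$ and $v-v'$ have uniform directions and lengths $\tan\half|u|$ and $\sin\half|u|$.
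\end{proof}

For each $v$, define the measures
\[
\mathrm d\mu=|u|^\g\beta(\theta)\dd\omega\dd\theta\dd v_*,\qquad
\mathrm d\tilde\mu=\cos^{-d-\g}\half\dd\mu,\qquad\text{so that}\quad \mu\le\tilde\mu\le C\mu .
\]
The standard weak form of $\Q$ and Lemma \ref{lem:cv}(i) read
\begin{align}
\la\Q(g,f),\phi\ra&=\iint g_*f\,(\phi'-\phi)\dd\mu\dd v,\label{eq:weak}\\
\iint g_*\Phi(v,v')\dd\mu\dd v&=\iint g_*\Phi(\tilde v,v)\dd\tilde\mu\dd v.\label{eq:dual}
\end{align}
As usual, identities are derived with $\theta$ restricted to $\theta\ge\varepsilon$, and then $\varepsilon\to0$. Applying \eqref{eq:dual} to $\Phi=f(v)\phi(v')$ gives
\begin{equation}\label{eq:dec}
\Q(g,f)=\int g_*(\tilde f-f)\dd\tilde\mu+\kappa\,\bm c_\g[g]\,f,\qquad
\kappa=\int_0^{\pi/2}\big(\cos^{-d-\g}\half-1\big)\beta\dd\theta\in(0,\infty).
\end{equation}
This is the decomposition of \cite{Sil} in other coordinates, and it contains the cancellation lemma of \cite{ADVW}. The entropy enters only through the following classical fact.

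\begin{lem}\label{lem:A}
There are $a,R>0$, depending only on $d,\varrho,E,H$, such that for every $g\in\Y$ the set $A=\{|v|\le R:\ g(v)\ge a\}$ has measure $|A|\ge a$.
\end{lem}

\begin{proof}
Since $g\log\frac1g\le g|v|^2+e^{-|v|^2}$, we have $\int g\log^+g\le H+E+\pi^{d/2}$. Hence, for $K>1$,
\[
\varrho\le\int g\le\frac E{R^2}+\frac{H+E+\pi^{d/2}}{\log K}+a|B_R|+K|A| .
\]
Choose $R,K$ large and then $a\le\varrho/(4K)$ small, so that each of the first three terms is at most $\varrho/4$.
\end{proof}

\subsection{Evolution of the $L^p$-norm}
We measure the dissipation by the rate of the jumps which at least halve $f$:
\[
\mathcal R(v)=\int f_*\,\ind_{\{f(\tilde v)\le f(v)/2\}}\dd\mu .
\]

\begin{prop}\label{prop:Lp}
For a classical solution and $1<p<\infty$,
\[
\frac1{p-1}\,\frac{\mathrm d}{\mathrm dt}\int f^p\dd v\le\int\Big(\kappa\,\bm c_\g[f]-\frac18\mathcal R\Big)f^p\dd v .
\]
\end{prop}

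\begin{proof}
By \eqref{eq:dec},
\[
pf^{p-1}\Q(f,f)=\Q(f,f^p)+(p-1)\kappa\,\bm c_\g[f]f^p-\int f_*\big[\tilde f^p-f^p-pf^{p-1}(\tilde f-f)\big]\dd\tilde\mu .
\]
The first term on the right has integral zero by \eqref{eq:weak}. The bracket is nonnegative by convexity, and it decreases in $\tilde f$ on $[0,f]$. So for $\tilde f\le f/2$ it is at least $(2^{-p}-1+\frac p2)f^p$. This coefficient vanishes at $p=1$ and has derivative at least $\frac{1-\log2}2>\frac18$, so it is at least $\frac{p-1}8$.
\end{proof}

Both terms will be estimated through the quantity
\[
X_{\alpha,j}(v)=\bigg(\frac{\la v\ra^\alpha f(v)}{\|\la\cdot\ra^\alpha f\|_{L^j}}\bigg)^{j/d},
\]
whose inverse is the length scale of the level set of $\la\cdot\ra^\alpha f$ through $v$. Points where $f(v)=0$ play no role.

\begin{lem}[Dissipation]\label{lem:rate}
Let $f\in\Y$, $j\in\{1,q\}$ and $0\le\alpha\le\frac{|\g|d}{2s}$. Then
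\[
\mathcal R(v)\ge c\,\la v\ra^\g X_{\alpha,j}(v)^{2s}-C .
\]
\end{lem}

\begin{proof}
Fix $v$, write $X=X_{\alpha,j}(v)$, and let $v_*$ range over the set $A$ of Lemma \ref{lem:A}. Then $f_*|u|^\g\ge c\la v\ra^\g$. Also $\la\tilde v\ra\ge c\la v\ra$, because $|\tilde v-v_*|\ge|v-v_*|$ and $|v_*|\le R$. So if $f(\tilde v)>f(v)/2$, then $\tilde v$ lies in
\[
S=\big\{y:\ \la y\ra^\alpha f(y)>c\,\la v\ra^\alpha f(v)\big\},
\]
and $|S|\le CX^{-d}$ by Chebyshev's inequality. By Lemma \ref{lem:cv}(ii), for fixed $\theta$ the pairs $(v_*,\omega)$ with $\tilde v\in S$ have measure
\[
\tan^{-d}\half\,|S|\le C(\theta X)^{-d}.
\]
This is at most $a/2$ when $\theta\ge C_1/X$, for a suitable constant $C_1$. For these $\theta$, the pairs with $v_*\in A$ and $f(\tilde v)\le f(v)/2$ have measure at least $a/2$. Integrating over $C_1/X\le\theta\le\theta_0$ with \eqref{eq:beta} gives
\[
\mathcal R(v)\ge c\la v\ra^\g\big((X/C_1)^{2s}-\theta_0^{-2s}\big).
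\]
If the range of $\theta$ is empty, the right side is negative and the bound still holds.
\end{proof}

\begin{lem}[Reaction]\label{lem:react}
Let $f\in\Y$, $1<p<\infty$ and $X=X_{|\g|,q}$. Then
\[
\int\bm c_\g[f]\,f^p\dd v\le C\int\big(1+\la v\ra^\g N_fX^{2\nu}\big)f^p\dd v .
\]
\end{lem}

\begin{proof}
Where $f_*>f$ we have $f_*f^p\le f\,f_*^p$. Exchanging $v$ and $v_*$ in that region gives
\begin{equation}\label{eq:sym}
\iint|u|^\g f_*f^p\dd v_*\dd v\le2\int f^p\bigg(\int_{\{f_*\le f(v)\}}|u|^\g f_*\dd v_*\bigg)\dd v .
\end{equation}
We split the inner integral into three parts. The region $|u|>1$ contributes at most $E$. Since $f(v)=\la v\ra^\g N_fX^{d/q}$, the region $|u|\le1/X$ contributes at most
\[
Cf(v)X^{-d-\g}=C\la v\ra^\g N_fX^{2\nu},
\]
by \eqref{eq:nu}. In the region $1/X<|u|\le1$ we have $1\le C\la v\ra^\g\la v_*\ra^{|\g|}$. By H\"older's inequality it contributes at most
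\[
C\la v\ra^\g N_f\Big(\int_{|u|>1/X}|u|^{\g q'}\dd u\Big)^{1/q'}=C\la v\ra^\g N_fX^{2\nu},
\]
because $\g+d/q'=-2\nu<0$, where $\frac1q+\frac1{q'}=1$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}
Let $p<\infty$ and $M(t)=\int f^p\dd v$. In Proposition \ref{prop:Lp}, apply Lemma \ref{lem:react} to the reaction and Lemma \ref{lem:rate}, with $(\alpha,j)=(|\g|,q)$, to half of the dissipation:
\[
\frac{M'}{p-1}+\frac1{16}\int\mathcal Rf^p\dd v\le\int\Big[C+\la v\ra^\g\big(CN_fX^{2\nu}-cX^{2s}\big)\Big]f^p\dd v .
\]
Since $r=s/(s-\nu)$, Young's inequality bounds the square bracket by $\Lambda(t)=C(1+N_{f(t)}^r)$. Thus
\begin{equation}\label{eq:main}
\frac{M'}{p-1}+\frac1{16}\int\mathcal Rf^p\dd v\le\Lambda M,
\end{equation}
and (a) follows from Gronwall's lemma.

For (b), let $\eta=\eta_p$ and $\delta=\frac{2s}{d(p-1)}$. Write $m=\bm m_\eta(f(t))$, and assume that its supremum $\bar m$ over $[0,T]$ is finite. Note that $\g+\frac{2s}d\eta=\frac\g p=-\eta\delta$. Lemma \ref{lem:rate} with $(\alpha,j)=(\eta,1)$ therefore gives
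\[
\mathcal R\ge c\,m^{-(p-1)\delta}\big(f^{p-1}\la v\ra^{-\eta}\big)^\delta-C .
\]
By Jensen's inequality for the probability measure $m^{-1}f\la v\ra^\eta\dd v$,
\[
\int f^p\big(f^{p-1}\la v\ra^{-\eta}\big)^\delta\dd v
=m\int\big(f^{p-1}\la v\ra^{-\eta}\big)^{1+\delta}\,\frac{f\la v\ra^\eta\dd v}m\ge m^{-\delta}M^{1+\delta}.
\]
After enlarging the constant in $\Lambda$, inequality \eqref{eq:main} becomes $M'\le(p-1)(\Lambda M-c\,\bar m^{-p\delta}M^{1+\delta})$. Hence $y=M^{-\delta}\ge0$ satisfies the linear inequality
\[
y'\ge\frac{2s}d\big(c\,\bar m^{-p\delta}-\Lambda y\big),\qquad\text{so that}\qquad
y(t)\ge\frac{2sc}d\,\bar m^{-p\delta}\,t\,\exp\Big(-\frac{2s}d\int_0^T\Lambda\Big).
\]
Raising this to the power $-\frac1{p\delta}=-\frac d{2s}(1-\frac1p)$ proves (b).

No constant depends on $p$, and $\eta_p\le\eta_\infty$. Letting $p\to\infty$ gives both statements for $p=\infty$. \qed

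\section{Adding weights}\label{sec:weights}

From now on $d=3$, $k>3+4s$ and $W=\la v\ra^{k/2}$. Functions are smooth and may change sign unless they are assumed to be in $\Y$.

\subsection{Long and short jumps}
For $0<\rho\le1$, let $\Q_\rho$ be the operator obtained by restricting \eqref{eq:weak} to $|v'-v|\le\rho$. Its transpose in the second argument is
\[
\Q_\rho^{\mathsf T}(g,\phi)=\int\ind_{\{|v'-v|\le\rho\}}\,g_*(\phi'-\phi)\dd\mu .
\]
We have $|v'-v|\le|\tilde v-v|\le\min(1,\theta)|u|$. So by \eqref{eq:beta}, the rate $\Xi_\rho(g)=\sup_v\int\ind_{\{|\tilde v-v|>\rho\}}|g_*|\dd\tilde\mu$ satisfies
\begin{equation}\label{eq:Xi}
\Xi_\rho(g)\le C\rho^{-2s}\big\|\bm c_{\g+2s}[|g|]\big\|_{L^\infty},\qquad \Xi_1(g)\le C\|g\|_{L^1}.
\end{equation}
The second bound holds because only $|u|>1$ contributes to $\Xi_1$, and there $|u|^{\g+2s}\le1$. The Cauchy--Schwarz inequality and \eqref{eq:dual} give
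\begin{equation}\label{eq:CS}
\iint\ind_{\{|v'-v|>\rho\}}|g_*||f|\,\big(|\phi|+|\phi'|\big)\dd\mu\dd v\le2\,\Xi_\rho(g)\,\|f\|_{L^2}\|\phi\|_{L^2}.
\end{equation}

\begin{lem}[Long jumps]\label{lem:long}
We have
\[
\|(\Q-\Q_1)(g,f)\|_{L^2_k}\le C\big(\|g\|_{L^1}\|f\|_{L^2_k}+\|f\|_{L^1}\|g\|_{L^2_k}\big).
\]
\end{lem}

\begin{proof}
Test against $W\phi$ with $\|\phi\|_{L^2}=1$. From $|v'|\le|v|+\half(|v|+|v_*|)$ we get $W'\le C(W+\theta^{k/2}W_*)$. The terms carrying $W$ are bounded by \eqref{eq:CS} and \eqref{eq:Xi}. In the term carrying $W_*$ we have $|u|^\g\le1$, and Lemma \ref{lem:cv}(ii) gives
\[
\iint|W_*g_*||\phi'|\dd\omega\dd v_*\le\sin^{-3/2}\half\,\|g\|_{L^2_k}.
\]
That term is thus at most $C\|f\|_{L^1}\|g\|_{L^2_k}\int\theta^{(k-3)/2}\beta\dd\theta$. The integral converges since $k>3+4s$.
\end{proof}

This use of the singular change of variables is as in \cite{AMSY,AGL}. For short jumps, put
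\[
[\phi]_\rho(v)=\sum_{i=0}^2\rho^i\sup_{|z|\le\rho}|\nabla^i\phi(v+z)| .
\]

\begin{lem}[Short jumps]\label{lem:short}
At every point $v$,
\[
|\Q_\rho(g,\phi)|+|\Q_\rho^{\mathsf T}(g,\phi)|\le C\big(\bm c_\g[|g|]+\rho^{-2s}\bm c_{\g+2s}[|g|]\big)\,[\phi]_\rho .
\]
\end{lem}

\begin{proof}
Both quantities have the form $\iint g_*|u|^\g\,I\,\beta\dd\theta\dd v_*$, where $I$ is an average over $\omega$. By \eqref{eq:beta}, it suffices to show that
\[
|I|\le C\big(\theta^2+\min(1,\theta^2|u|^2/\rho^2)\big)[\phi]_\rho .
\]
For $\Q^{\mathsf T}_\rho$, we have $I=\ind_{\{|v'-v|\le\rho\}}\int(\phi'-\phi)\dd\omega$. The mean of $v'-v$ has length $\sin\half\,|v'-v|$. Taylor's formula gives
\[
|I|\le\ind_{\{|v'-v|\le\rho\}}\big(\theta|v'-v|/\rho+|v'-v|^2/\rho^2\big)[\phi]_\rho,
\]
which is enough. For $\Q_\rho$, \eqref{eq:dual} gives
\[
I=\cos^{-3-\g}\half\;\ind_{\{|\tilde v-v|\le\rho\}}\int\tilde\phi\dd\omega-\ind_{\{|v'-v|\le\rho\}}\,\phi .
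\]
If $|\tilde v-v|>\rho$, then $\theta|u|>\rho$ and $|I|\le|\phi|$. Otherwise both indicators equal $1$. Since $\tilde v-v$ has mean zero, Taylor's formula gives $|I|\le C(\theta^2+|\tilde v-v|^2/\rho^2)[\phi]_\rho$.
\end{proof}

\subsection{Coercivity}
The next estimate is a form of those in \cite{ADVW,AMUXY}. Earlier proofs by the triangle inequality are in \cite{Vil} and \cite[Appendix A]{IS}. Ours writes the jumps as $n\times u$, with the vector fields used for the Landau operator in \cite{GS}. The jumps around two different centres then differ by a translation.

\begin{lem}\label{lem:coerc}
For $g\in\Y$, set $\mathscr D=\iint\ind_{\{|\tilde v-v|\le1\}}\,g_*W^2(\tilde f-f)^2\dd\tilde\mu\dd v$. Then
\[
\|f\|^2_{H^s_{k+\g}}\le C\big(\mathscr D+\|f\|_{L^2_k}^2\big).
\]
\end{lem}

\begin{proof}
Let $A$ be the set of Lemma \ref{lem:A}, let $\Psi=\la v\ra^{\g/2}Wf$, and let
\[
J=\int_A\int_0^{\theta_0}\iint(\tilde\Psi-\Psi)^2\dd\omega\dd v\;\theta^{-1-2s}\dd\theta\dd v_* .
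\]
With $z=\tilde v-v$, we have
\[
(\tilde\Psi-\Psi)^2\le2\,\ind_{\{|z|\le1\}}\la v\ra^\g W^2(\tilde f-f)^2+C\min(1,|z|^2)\big(\Psi^2+\tilde\Psi^2\big).
\]
Since $\la v\ra^\g\le Cg_*|u|^\g$ for $v_*\in A$, the first term contributes at most $C\mathscr D$ to $J$. By Lemma \ref{lem:cv}(i), the second contributes at most $C\int_A\int|u|^{2s}\Psi^2\dd v\dd v_*$. As $\g+2s<0$, we obtain
\[
J\le C\big(\mathscr D+\|f\|_{L^2_k}^2\big).
\]

Let $\mathrm d\lambda=\ind_{\{|n|\le\tan(\theta_0/2)\}}|n|^{-3-2s}\dd n$ on $\R^3$, and
\[
I(n,v_*)=\int\big(\Psi(v+n\times(v-v_*))-\Psi(v)\big)^2\dd v .
\]
For fixed $u$, we have $n\times u=\tau|u|\omega$, where $\omega\perp u$ is a unit vector and $\tau$ is the length of the component of $n$ orthogonal to $u$. Integrating out the other component bounds the law of $(\tau,\omega)$ under $\lambda$ by $C\tau^{-1-2s}\dd\tau\dd\omega$ on $\tau\le\tan\frac{\theta_0}2$. Setting $\tau=\tan\half$ yields
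\[
\int_A\int I(n,v_*)\dd\lambda\dd v_*\le CJ .
\]

For $v_1,v_2\in A$, the affine maps $v\mapsto v+n\times(v-v_i)$ have determinant $1+|n|^2\le2$ and differ by the constant vector $n\times(v_1-v_2)$. The triangle inequality gives
\[
\big\|\Psi(\cdot+n\times(v_1-v_2))-\Psi\big\|_{L^2}^2\le4I(n,v_1)+4I(n,v_2).
\]
Integrate this in $n,v_1,v_2$ and apply Plancherel's theorem. By scaling, $\int|e^{in\cdot\zeta}-1|^2\dd\lambda\ge c|\zeta|^{2s}-C$. Taking $\zeta=(v_1-v_2)\times\xi$, we find
\[
\int\Big(\int_A\int_A|(v_1-v_2)\times\xi|^{2s}\dd v_1\dd v_2\Big)|\widehat\Psi(\xi)|^2\dd\xi\le C\big(J+\|\Psi\|_{L^2}^2\big).
\]
A tube of radius $\epsilon$ around the line $v_2+\R\xi$ meets $B_R$ in measure at most $2\pi R\epsilon^2$. Choose $\epsilon$ so that this equals $a/2$. Outside the tube, $|(v_1-v_2)\times\xi|\ge\epsilon|\xi|$. So the inner double integral is at least $c|\xi|^{2s}$, and the lemma follows.
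\end{proof}

\subsection{Evolution of weighted $L^2$-norms}

\begin{prop}\label{prop:energy}
For $g\in\Y$ and any $f$,
\[
2\la\Q(g,f),W^2f\ra+c\|f\|_{H^s_{k+\g}}^2\le C(1+N_g^r)\|f\|_{L^2_k}^2+C\|g\|_{L^2_k}\|f\|_{L^1}\|f\|_{L^2_k}.
\]
Consequently, a classical solution $g$ with $g_{\rm in}\in\Y\cap L^2_k$ satisfies
\begin{equation}\label{eq:prop}
\sup_{[0,T]}\|g\|_{L^2_k}^2+\int_0^T\|g\|_{H^s_{k+\g}}^2\dd t\le Ce^{C\mathcal N_g}\|g_{\rm in}\|_{L^2_k}^2 .
\end{equation}
\end{prop}

\begin{proof}
Lemma \ref{lem:long} takes care of $\Q-\Q_1$. For $\Q_1$, use the identity
\[
2f\big((W^2f)'-W^2f\big)=\big((W^2f^2)'-W^2f^2\big)+f^2\big(W'^2-W^2\big)-W'^2(f'-f)^2 .
\]
Together with \eqref{eq:dual}, it gives
\[
2\la\Q_1(g,f),W^2f\ra+\mathscr D=\la\Q_1(g,1),W^2f^2\ra+\la\Q_1^{\mathsf T}(g,W^2),f^2\ra\le C\int\big(1+\bm c_\g[g]\big)W^2f^2\dd v .
\]
The last step is Lemma \ref{lem:short}, with $[W^2]_1\le CW^2$ and $\bm c_{\g+2s}[g]\le E+\bm c_\g[g]$.

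We bound the reaction term as in \cite{AGL}. Let $\Psi=\la v\ra^{\g/2}Wf$. Separating $|u|>1$ from $|u|\le1$,
\[
\int\bm c_\g[g]W^2f^2\dd v\le E\|f\|_{L^2_k}^2+C\iint|u|^\g\la v_*\ra^{|\g|}g_*\Psi^2\dd v_*\dd v .
\]
The Hardy--Littlewood--Sobolev inequality \cite{BCD} states that $\iint|u|^\g F_*G\le C\|F\|_{L^q}\|G\|_{L^j}$ for $1<q,j<\infty$ with $\frac1q+\frac1j+\frac{|\g|}3=2$. By \eqref{eq:nu}, $j=\frac3{3-2\nu}$, and we have the Sobolev embedding $H^\nu\subset L^{2j}$ \cite{BCD}. So for every $\varepsilon>0$ the double integral is at most
\[
CN_g\|\Psi\|_{H^\nu}^2\le\varepsilon\|\Psi\|_{H^s}^2+C_\varepsilon N_g^r\|\Psi\|_{L^2}^2,
\]
by Young's inequality applied to $N_g\la\xi\ra^{2\nu}$. Take $\varepsilon$ small and use Lemma \ref{lem:coerc} to get the first claim. For \eqref{eq:prop}, take $f=g$, use $\|g\|_{L^1}\le E$, and apply Gronwall's lemma.
\end{proof}

\section{Stability and uniqueness}\label{sec:stab}

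We now assume $\g+2s>-\frac32$ and write $\|g\|_*=\|g\|_{L^1}+\|g\|_{L^2}$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:star}
\big\|\bm c_{\g+2s}[|g|]\big\|_{L^\infty}\le C\|g\|_*,\qquad \|g\|_*\le C\|g\|_{L^2_k}.
\end{equation}

\subsection{An upper bound for short jumps}
Lemma \ref{lem:short} allows us to put all the derivatives on either function. We put them on the one with lower frequency, following the dyadic argument of \cite{IS}.

\begin{prop}\label{prop:upper}
For every $\alpha\in\R$,
\[
|\la\Q_1(g,f),\phi\ra|\le C\|g\|_*\|f\|_{H^s_\alpha}\|\phi\|_{H^s_{-\alpha}}.
\]
\end{prop}

\begin{proof}
Let $w=\la v\ra^{\alpha/2}$. Write $wf=\sum_{j\ge0}f_j$ and $\phi/w=\sum_{l\ge0}\phi_l$, where the $j$-th piece is obtained by restricting the Fourier transform to $2^j\le\la\xi\ra<2^{j+1}$. We claim that, with $\rho=2^{-\min(j,l)}$,
\begin{equation}\label{eq:dyadic}
|\la\Q_1(g,f_j/w),w\phi_l\ra|\le C\|g\|_*\,\rho^{-2s}\|f_j\|_{L^2}\|\phi_l\|_{L^2}.
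\end{equation}
Since $\rho^{-2s}=2^{-s|j-l|}2^{sj}2^{sl}$, summing \eqref{eq:dyadic} by the Cauchy--Schwarz inequality proves the proposition.

For $\Q_1-\Q_\rho$, the bound \eqref{eq:dyadic} follows from \eqref{eq:Xi}, \eqref{eq:CS} and \eqref{eq:star}, because $w'\le Cw$ when $|v'-v|\le1$.

For $\Q_\rho$, suppose that $j\le l$. Fix a Schwartz function $\chi$ with $\widehat\chi=1$ on $B_2$. Then $f_j=f_j*\rho^{-3}\chi(\cdot/\rho)$, so $[f_j]_\rho\le|f_j|*\rho^{-3}[\chi]_1(\cdot/\rho)$. It follows that
\[
\big\|[f_j]_\rho\big\|_{L^2}\le C\|f_j\|_{L^2},\qquad\big\|[f_j]_\rho\big\|_{L^\infty}\le C\rho^{-3/2}\|f_j\|_{L^2}.
\]
Also $w\,[f_j/w]_\rho\le C[f_j]_\rho$, and $|u|^\g\le\rho^{-2s}|u|^{\g+2s}$ for $|u|>\rho$. Lemma \ref{lem:short} and \eqref{eq:star} now give
\[
w\,|\Q_\rho(g,f_j/w)|\le C\Big(\rho^{-2s}\|g\|_*+|g|*\big(|\cdot|^\g\ind_{B_\rho}\big)\Big)[f_j]_\rho .
\]
The convolution has $L^2$-norm at most $C\rho^{3+\g}\|g\|_{L^2}$. Hence
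\[
\|w\,\Q_\rho(g,f_j/w)\|_{L^2}\le C\big(\rho^{-2s}+\rho^{\frac32+\g}\big)\|g\|_*\|f_j\|_{L^2},
\]
and $\rho^{\frac32+\g}\le\rho^{-2s}$. This proves \eqref{eq:dyadic} for $j\le l$. If $l<j$, apply the same argument to $w^{-1}\Q^{\mathsf T}_\rho(g,w\phi_l)$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:stab}}
The difference $f=g-h$ solves $\partial_tf=\Q(g,f)+\Q(f,h)$. Proposition \ref{prop:upper} with $\alpha=k-\g$, Lemma \ref{lem:long} and \eqref{eq:star} give
\[
|\la\Q(f,h),W^2f\ra|\le C\|f\|_{L^2_k}\|h\|_{H^s_{k-\g}}\|f\|_{H^s_{k+\g}}+C\|h\|_{L^2_k}\|f\|_{L^2_k}^2 .
\]
We estimate $\la\Q(g,f),W^2f\ra$ by Proposition \ref{prop:energy} and absorb $\|f\|_{H^s_{k+\g}}$ by Young's inequality. This yields
\[
\frac{\mathrm d}{\mathrm dt}\|f\|_{L^2_k}^2\le C\Big(1+N_g^r+\|g\|_{L^2_k}+\|h\|_{L^2_k}+\|h\|_{H^s_{k-\g}}^2\Big)\|f\|_{L^2_k}^2 .
\]
Apply \eqref{eq:prop} to $g$ with the exponent $k$, and to $h$ with the exponent $k+2|\g|$. Since $k+2|\g|+\g=k-\g$, the coefficient on the right is integrable on $[0,T]$. Its integral is bounded in terms of $\mathcal N_g$, $\mathcal N_h$, $\|g_{\rm in}\|_{L^2_k}$ and $\|h_{\rm in}\|_{L^2_{k+2|\g|}}$. Gronwall's lemma completes the proof. \qed

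\begin{thebibliography}{99}

\bibitem{ADVW} R. Alexandre, L. Desvillettes, C. Villani, B. Wennberg, Entropy dissipation and long-range interactions, \emph{Arch. Ration. Mech. Anal.} 152 (2000), 327--355.

\bibitem{AMUXY} R. Alexandre, Y. Morimoto, S. Ukai, C.-J. Xu, T. Yang, Smoothing effect of weak solutions for the spatially homogeneous Boltzmann equation without angular cutoff, \emph{Kyoto J. Math.} 52 (2012), 433--463.

\bibitem{Al} R. Alonso, Emergence of exponentially weighted $L^p$-norms and Sobolev regularity for the Boltzmann equation, \emph{Comm. Partial Differential Equations} 44 (2019), 416--446.

\bibitem{ABDL} R. Alonso, V. Bagland, L. Desvillettes, B. Lods, A priori estimates for solutions to Landau equation under Prodi--Serrin like criteria, arXiv:2306.15729.

\bibitem{AGL} R. Alonso, P. Gervais, B. Lods, Conditional integrability and stability for the homogeneous Boltzmann equation with very soft potentials, arXiv:2403.15613.

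\bibitem{AMSY} R. Alonso, Y. Morimoto, W. Sun, T. Yang, Non-cutoff Boltzmann equation with polynomial decay perturbations, \emph{Rev. Mat. Iberoam.} 37 (2021), 189--292.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011, Chapter 1.

\bibitem{CCL} E. Carlen, M. Carvalho, X. Lu, On strong convergence to equilibrium for the Boltzmann equation with soft potentials, \emph{J. Stat. Phys.} 135 (2009), 681--736.

\bibitem{CS} J. Chaker, L. Silvestre, Entropy dissipation estimates for the Boltzmann equation without cut-off, arXiv:2208.03546.

\bibitem{DGJ} T. Dong, S. Guo, J. Ji, Uniqueness for the spatially homogeneous Boltzmann equation in critical Sobolev spaces, arXiv:2608.22579.

\bibitem{FG} N. Fournier, H. Gu\'erin, On the uniqueness for the spatially homogeneous Boltzmann equation with a strong angular singularity, \emph{J. Stat. Phys.} 131 (2008), 749--781.

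\bibitem{GHS} W. Golding, C. Henderson, L. Silvestre, Pointwise bounds and obstructions to blowup for the Landau and Boltzmann equations, arXiv:2605.20426.

\bibitem{GS} N. Guillen, L. Silvestre, The Landau equation does not blow up, \emph{Acta Math.} 234 (2025).

\bibitem{He} L.-B. He, Sharp bounds for Boltzmann and Landau collision operators, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 51 (2018), 1253--1341.

\bibitem{IS} C. Imbert, L. Silvestre, The weak Harnack inequality for the Boltzmann equation without cut-off, \emph{J. Eur. Math. Soc.} 22 (2020), 507--592.

\bibitem{ISV} C. Imbert, L. Silvestre, C. Villani, On the monotonicity of the Fisher information for the Boltzmann equation, arXiv:2409.01183.

\bibitem{Sil} L. Silvestre, A new regularization mechanism for the Boltzmann equation without cut-off, \emph{Comm. Math. Phys.} 348 (2016), 69--100.

\bibitem{SS} M. Spragge, W. Sun, $L^p$-norms for the homogeneous non-cutoff Boltzmann equation with soft potentials, arXiv:2406.02813.

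\bibitem{Vil} C. Villani, Regularity estimates via the entropy dissipation for the spatially homogeneous Boltzmann equation without cut-off, \emph{Rev. Mat. Iberoam.} 15 (1999), 335--352.

\end{thebibliography}

\end{document}
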